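\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\delbar}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\genus}{genus}
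\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PD}{PD}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Secants and finiteness for rigid almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This article gives a short proof of the finiteness theorem of Doan and Walpuski for pseudo-holomorphic curves in $k$--rigid almost complex $6$--manifolds.
Zhang's genus bound is obtained, for embedded curves, from an explicit map to projective space.
The customary rescaling of the almost complex structure is replaced by two integrations by parts.
Gromov's compactness theorem is applied once, and no geometric measure theory is needed.
\end{abstract}

\section{Introduction}

A smooth curve of given degree in $\C P^n$ cannot have arbitrarily large genus; the sharp bound is due to Castelnuovo \cite{Cas}.
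For pseudo-holomorphic curves, the adjunction inequality plays this role in dimension four.
In dimension eight and higher the index formula does, provided the almost complex structure is generic.
In dimension six neither argument is available.
Doan and Walpuski showed that here one can use \emph{$k$--rigidity} instead, a condition which originates in \cite{BP,Eft} and is recalled in Definition~\ref{Def_RigidJ}.

\begin{theorem}[{\cite[Theorem 1.6]{DW}}]
\label{Thm_Main}
Let $(M,J,g)$ be a compact almost Hermitian $6$--manifold and assume that $J$ is $k$--rigid for some $k\in\N\cup\{\infty\}$.
Let $A\in H_2(M,\Z)$ be a class of divisibility at most $k$ with $\langle c_1(M,J),A\rangle=0$.
For every $\Lambda>0$, the simple $J$--holomorphic maps in the class $A$ whose energy does not exceed $\Lambda$ form a finite set up to reparametrization.
\end{theorem}

By Wendl's theorem \cite[Theorem A]{Wen}, a generic $J$ is $\infty$--rigid.
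If $J$ is tamed by a symplectic form, then the energy bound is automatic.
In particular, for generic $J$ on a symplectic Calabi--Yau $3$--fold, every class contains only finitely many simple curves.
The question addressed in this article is:
\begin{center}
How much analysis does Theorem~\ref{Thm_Main} require?
\end{center}

We know of two earlier proofs, and each has two halves.
The first half extracts a limit from an infinite sequence of curves whose genera are not known to be bounded.
In \cite{DW} this is done with currents, and rests on the regularity theory of De Lellis, Spadaro, and Spolaor \cite{DSS}.
Zhang \cite[Theorem 1.1]{Zha1} recently removed the need for that theory by bounding the genus of every simple curve $C$ in terms of its area.
Zhang's argument forms the angular $1$--form of $\exp_x^{-1}(y)$ with respect to a unitary connection and cuts it off.
It then applies Stokes' theorem outside a shrinking tube around the diagonal of $C\times C$ and computes the limit of the boundary term.

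The second half shows that the limit is not rigid.
Here \cite[Sections 3 and 6]{DW} and \cite[Section 6]{Zha1} use the same method; see also \cite[Section 2]{Eft}, \cite[Section 3]{Zin}, and \cite[Appendix B]{Wen}.
One constructs an almost complex structure on the total space of the normal bundle, proves that rescalings of $J$ converge to it, and builds a taming form to bound the rescaled areas.
A second application of the compactness theorem yields a curve in the normal bundle, which is then converted into a solution of the linearized equation.

The proof below shortens both halves with one formula.
Embed $M$ in $\R^\ell$, regard $J_x$ as an $\ell\times\ell$ matrix, and set
\[
  F(x,y):=(x-y)-\tfrac i2(J_x+J_y)(x-y)\in\C^\ell.
\]
For an embedded curve $C$, the projectivization of $F$ is a $C^1$ map $C\times C\to\C P^{\ell-1}$, defined on the diagonal too.
The genus bound then amounts to squaring one cohomology class; no connection, cut-off, or boundary term appears (Section~\ref{Sec_Secant}).
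The same formula and Stokes' theorem give a reverse Poincar\'e inequality for the displacement of one curve from another (Section~\ref{Sec_Estimates}).
Because of this inequality, Rellich's lemma produces the solution of the linearized equation directly on the first limit (Section~\ref{Sec_Proof}).
None of the constructions in the preceding paragraph is needed.

\begin{remark}
The genus bound, Theorem~\ref{Thm_Genus}, is a special case of Zhang's theorem, which also covers singular curves.
The mechanism behind it is Zhang's as well: an estimate of the form $|\delbar F|\lesssim|F|$ makes the square of a certain class on $C\times C$ non-negative.
Secant lines and the bundle $\mathcal O(\Delta)$ appear in this context in \cite[Sections 2.3 and 3.2]{Zha2}.
The contributions of this article are the formula for $F$, whose antisymmetry removes the difficulty at the diagonal, and the argument for the second half.
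The idea of normalizing a displacement in $L^2$ and controlling it by a reverse Poincar\'e inequality is borrowed from the theory of minimal submanifolds \cite[Section 8]{All}, but no result of that theory is used.
\end{remark}

\begin{convention}
Manifolds have no boundary.
We write $a\lesssim b$ if $a\leq cb$ for a constant $c$ which depends only on data fixed beforehand.
A class $A$ has \textbf{divisibility at most $k$} if $A=mB$ with $m\in\N$ and $B\in H_2(M,\Z)$ forces $m\leq k$.
\end{convention}

\section{Rigidity and Gromov compactness}
\label{Sec_Background}

This section collects the definitions and the standard results on which the proof depends.
From now on, $(M,J,g)$ is a compact almost Hermitian manifold and $\sigma:=g(J\cdot,\cdot)$.
The form $\sigma$ need not be closed.

A \textbf{$J$--holomorphic map} is a smooth map $u\colon(\Sigma,j)\to M$ from a closed, connected Riemann surface such that $\rd u+J_u\,\rd u\,j=0$.
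Its energy equals its area $\int_\Sigma u^*\sigma$.
It is \textbf{simple} if it is non-constant and does not factor through a holomorphic map of degree at least two.
Every non-constant $J$--holomorphic map is the composition of a holomorphic map of positive degree and a simple map \cite[Section 2.5]{MS}.
An \textbf{embedded curve} is the image $C$ of a $J$--holomorphic embedding; it determines the embedding up to reparametrization.
Its normal bundle $NC$ is the $g$--orthogonal complement of $TC$ in $TM|_C$.

With $\nabla$ denoting the Levi-Civita connection, the linearized equation at $u$ is given by the operator
\[
  D_u\xi:=\tfrac12\bigl(\nabla\xi+J\,\nabla\xi\,j+(\nabla_\xi J)\,\rd u\,j\bigr),\qquad \xi\in\Gamma(u^*TM).
\]
If $u$ is non-constant, then the image of $\rd u$ lies in a unique complex line subbundle $Tu\subset u^*TM$.
On $Nu:=u^*TM/Tu$ the operator $D_u$ induces the \textbf{normal Cauchy--Riemann operator} $\fd^N_u$, which is elliptic and has smooth coefficients \cite[Sections 1.3 and 1.5]{IS1}.
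We only need the case in which $u$ is a non-constant holomorphic map to an embedded curve $C$.
Then $Tu=u^*TC$ and $Nu\cong u^*NC$, and $\fd_u^N\xi=0$ means that $D_u\xi$ takes values in $u^*TC$.

\begin{definition}
A non-constant $J$--holomorphic map $u$ is \textbf{rigid} if $\fd_u^N$ is injective.
A simple map $u$ is \textbf{$k$--rigid} if $u\circ\varphi$ is rigid for every holomorphic map $\varphi$ of closed, connected Riemann surfaces with $1\leq\deg\varphi\leq k$.
\end{definition}

\begin{definition}
\label{Def_RigidJ}
Let $\dim M=6$, so that $\ind(u)=2\langle c_1(M,J),u_*[\Sigma]\rangle$.
We call $J$ \textbf{$k$--rigid} if:
\begin{enumerate}
\item no simple map has negative index;
\item simple maps of index zero are embeddings, and the images of any two are equal or disjoint; and
\item simple maps of index zero are $k$--rigid.
\end{enumerate}
\end{definition}

\begin{notation}
Fix a smooth embedding $M\subset\R^\ell$.
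Fix also a smooth map $\R^\ell\to\End(\R^\ell)$, $x\mapsto J_x$, such that for $x\in M$ the restriction of $J_x$ to $T_xM$ is the given almost complex structure.
Its derivative in the direction $\xi$ is denoted by $\rd_\xi J$.
Values of maps to $\R^\ell$ or $\C^\ell$ are measured with the Euclidean norm, and everything else with $g$.
\end{notation}

A section $\xi$ of $u^*TM$ is now a map $\Sigma\to\R^\ell$, and
\begin{equation}
\label{Eq_Linearization}
  2D_u\xi=\rd\xi+J_u\,\rd\xi\,j+(\rd_\xi J)\,\rd u\,j.
\end{equation}
Indeed, let $u_t$ be a variation of $u$ in the direction $\xi$.
The two sides are the covariant and the ordinary $t$--derivative of $\rd u_t+J_{u_t}\rd u_t\,j$ at $t=0$.
They agree because this expression vanishes at $t=0$.

The only substantial result we quote is the compactness theorem for a \emph{fixed} surface.

\begin{theorem}[{Gromov \cite{Gro}; see \cite[Chapter V]{Hum}, \cite[Theorem 1.1]{IS2}}]
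\label{Thm_Gromov}
Let $\Sigma$ be a closed, connected surface and let $u_n\colon(\Sigma,j_n)\to M$ be $J$--holomorphic maps of bounded area.
After passing to a subsequence and reparametrizing, there are a finite union $\gamma\subset\Sigma$ of disjoint embedded circles, a complex structure $j$ on $\Sigma\setminus\gamma$, and a continuous map $u\colon\Sigma\to M$, constant on each circle, such that:
\begin{enumerate}
\item $u_n\to u$ uniformly on $\Sigma$, and $(u_n,j_n)\to(u,j)$ in $C^\infty_\loc$ on $\Sigma\setminus\gamma$.
\item Each component of $(\Sigma\setminus\gamma,j)$ is the complement of finitely many points in a closed Riemann surface $S_a$, and $u$ extends from it to a $J$--holomorphic map $u^a\colon S_a\to M$.
\item $u(\Sigma)=\bigcup_a u^a(S_a)$, and $u_n$ represents $\sum_a u^a_*[S_a]$ for $n\gg1$.
\end{enumerate}
\end{theorem}

\section{The secant map}
\label{Sec_Secant}

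In this section we bound the genus of an embedded curve in terms of its area.
No assumption is made on $J$ or on the dimension of $M$.

Let $\omega_0=\langle i\cdot,\cdot\rangle$ be the standard symplectic form on $\C^\ell$.
For a map $\Psi$ from an almost complex manifold to $\C^\ell$, denote by $\partial\Psi$ and $\delbar\Psi$ the complex linear and anti-linear parts of $\rd\Psi$.
Since $\rd\Psi(Jv)=i(\partial\Psi(v)-\delbar\Psi(v))$,
\begin{equation}
\label{Eq_Energy}
  \omega_0\bigl(\rd\Psi(v),\rd\Psi(Jv)\bigr)=|\partial\Psi(v)|^2-|\delbar\Psi(v)|^2.
\end{equation}

\begin{definition}
Equip $M\times M$ with $J\oplus J$ and $g\oplus g$.
Define $F\colon M\times M\to\C^\ell$ by
\[
  F(x,y):=(x-y)-\tfrac i2(J_x+J_y)(x-y).
\]
\end{definition}

Evidently, $F(y,x)=-F(x,y)$ and $\Re F(x,y)=x-y$.
In particular, $F$ vanishes precisely on the diagonal.
There its derivative is
\begin{equation}
\label{Eq_dF}
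  \rd F_{(x,x)}(v,w)=(1-iJ_x)(v-w).
\end{equation}
This is complex linear, because $(1-iJ)Jv=i(1-iJ)v$ for $v\in TM$.
Thus the smooth tensor $\delbar F$ vanishes on the diagonal.
Since $M$ is compact,
\begin{equation}
\label{Eq_DelbarF}
  |\delbar F|\lesssim|x-y|\leq|F|.
\end{equation}

Denote by $\FS$ the Fubini--Study form on $\C P^{\ell-1}$, normalized so that $[\FS]=-c_1(\mathcal O(-1))$.
Its pullback to $\C^\ell\setminus\{0\}$ is given at $z$ by
\begin{equation}
\label{Eq_FS}
  (a,b)\mapsto\frac{\omega_0(a^\perp,b^\perp)}{\pi|z|^2},
\end{equation}
where $\perp$ is the orthogonal projection onto $(\C z)^\perp$.

\begin{lemma}
\label{Lem_Secant}
Let $C$ be an embedded curve and let $\Delta\subset C\times C$ be the diagonal.
The map $(x,y)\mapsto[F(x,y)]$ extends across $\Delta$ to a $C^1$ map
\[
  f\colon C\times C\to\C P^{\ell-1}
  \quad\text{with}\quad
  f^*[\FS]=-\PD[\Delta].
\]
\end{lemma}

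\begin{proof}
Let $c$ be a local holomorphic parametrization of $C$.
Near $\Delta$ use the holomorphic coordinates $(z,h)\mapsto(c(z+h),c(z-h))$, in which $\Delta=\{h=0\}$.
By \eqref{Eq_dF}, the linear term of $F$ in $h$ is $h\,a(z)$ with $a$ smooth and nowhere zero.
There is no quadratic term, because $F$ is odd in $h$.
Hence
\[
  F=h\,a(z)+R\quad\text{with}\quad R=O(|h|^3)\quad\text{and}\quad\rd R=O(|h|^2).
\]
It follows that $R/h=O(|h|^2)$ and $\rd(R/h)=O(|h|)$.
Therefore, $b:=a+R/h$ extends across $\Delta$ as a nowhere vanishing $C^1$ map, and $f:=[b]$ is the desired extension.

The map $F$ is a section of $f^*\mathcal O(-1)$ without zeros outside $\Delta$.
In the local frame $b$ it is the holomorphic function $h$ defining $\Delta$.
Consequently, $c_1(f^*\mathcal O(-1))=\PD[\Delta]$.
\end{proof}

\begin{theorem}[{cf.~\cite[Theorem 1.1]{Zha1}}]
\label{Thm_Genus}
There is a constant $K=K(M,J,g)>0$ such that every embedded curve $C$ satisfies
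\[
  \genus(C)\leq\bigl(K\area(C)-1\bigr)^2.
\]
\end{theorem}

\begin{proof}
Denote by $\tau$ the sum of the two pullbacks of $\sigma|_C$ to $C\times C$.
This form is closed, since $C$ is a surface, and $\tau(v,Jv)=|v|^2$.
The projection $\perp$ is complex linear.
Thus \eqref{Eq_Energy}, \eqref{Eq_FS}, and \eqref{Eq_DelbarF} show that outside $\Delta$
\[
  f^*\FS(v,Jv)
  =\frac{|\partial F(v)^\perp|^2-|\delbar F(v)^\perp|^2}{\pi|F|^2}
  \geq-K|v|^2
\]
with $K>0$ independent of $C$.
By continuity, $\Omega:=K\tau+f^*\FS$ satisfies $\Omega(v,Jv)\geq0$ on all of $C\times C$.
Hence $\Omega+t\tau$ is non-degenerate for every $t>0$.
Its square is positive for $t\gg1$ and thus for every $t>0$.
Therefore, $\Omega\wedge\Omega\geq0$.

The integral of $\Omega\wedge\Omega$ can be computed in cohomology, as one sees by approximating $f$ in $C^1$ by smooth maps.
Since $\Delta\cdot\Delta=\chi(C)$, Lemma~\ref{Lem_Secant} gives
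\[
  0\leq\int_{C\times C}\bigl(K[\tau]-\PD[\Delta]\bigr)^2
  =2K^2\area(C)^2-4K\area(C)+2-2\genus(C).\qedhere
\]
\end{proof}

\section{Two integral estimates}
\label{Sec_Estimates}

This section derives the estimates which control the displacement of one curve from another.
Both are consequences of Stokes' theorem.

\begin{notation}
\label{Not_Tube}
Fix an embedded curve $C$ and a thin tubular neighborhood
\[
  U:=\{\exp_x(v):x\in C,\ v\in N_xC,\ |v|<\varepsilon\}.
\]
Define the projection $p\colon U\to C$ and the \textbf{displacement} $\nu\colon U\to\R^\ell$ by
\[
  p(\exp_x(v)):=x\quad\text{and}\quad\nu(y):=y-p(y).
\]
\end{notation}

The displacement vanishes precisely on $C$.
For $v\in N_xC$ with $|v|<\varepsilon$ it satisfies
\begin{equation}
\label{Eq_Normal}
  \nu(\exp_x(v))=v+O(|v|^2)\quad\text{and}\quad|v|\lesssim|\nu(\exp_x(v))|.
\end{equation}

\begin{prop}
\label{Prop_ReversePoincare}
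There is a constant $L>0$ such that for every embedded curve $C'\subset U$ the restriction of $\nu$ to $C'$ satisfies
\[
  \|\rd\nu\|_{L^2(C')}\leq L\|\nu\|_{L^2(C')}.
\]
\end{prop}

\begin{proof}
Define $\Phi\colon U\to\C^\ell$ by $\Phi(y):=F(y,p(y))$, so that $\Re\Phi=\nu$.
Along $C$, the derivative $\rd p$ is the orthogonal projection onto $TC$ and hence complex linear.
By \eqref{Eq_dF}, $\delbar\Phi$ vanishes along $C$.
In view of \eqref{Eq_Normal}, $|\delbar\Phi|\lesssim|\nu|$ on $U$.

Now restrict to $C'$.
Since $\omega_0$ is exact, $\int_{C'}\Phi^*\omega_0=0$.
By \eqref{Eq_Energy}, $\partial\Phi$ and $\delbar\Phi$ have the same $L^2$ norm on $C'$.
Therefore,
\[
  \|\rd\nu\|_{L^2(C')}\leq\|\rd\Phi\|_{L^2(C')}\leq2\|\delbar\Phi\|_{L^2(C')}\lesssim\|\nu\|_{L^2(C')}.\qedhere
\]
\end{proof}

A map obeying such an inequality cannot concentrate near finitely many points.

\begin{prop}
\label{Prop_NonConcentration}
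Given a finite set $Z\subset M$ and $L>0$, there are an open neighborhood $V$ of $Z$ and $\delta>0$ with the following property.
If $C'$ is an embedded curve and $\xi\colon C'\to\R^\ell$ is smooth with $\|\xi\|_{L^2(C')}=1$ and $\|\rd\xi\|_{L^2(C')}\leq L$, then
\[
  \int_{C'\setminus V}|\xi|^2\sigma\geq\delta.
\]
In particular, $V$ contains no embedded curve.
\end{prop}

\begin{proof}
Using local coordinates, choose a $1$--form $\beta$ on $M$ with $\beta=0$ and $\rd\beta=2\sigma$ at every point of $Z$.
After multiplying by a cut-off function which equals one near $Z$ and has small support, $|\beta|\leq1/(4L)$ everywhere.
Let $V$ be an open neighborhood of $Z$ on which $\rd\beta(v,Jv)\geq|v|^2$.
By Stokes' theorem and the Cauchy--Schwarz inequality,
\[
  \int_{C'}|\xi|^2\,\rd\beta=-\int_{C'}\rd|\xi|^2\wedge\beta\leq\frac{2L}{4L}=\frac12.
\]
The form $\sigma-\rd\beta$ is non-positive on $C'\cap V$.
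Hence
\[
  \frac12\leq\int_{C'}|\xi|^2(\sigma-\rd\beta)\leq\bigl(1+\sup|\rd\beta|\bigr)\int_{C'\setminus V}|\xi|^2\sigma.
\]
For the last assertion take $\xi$ to be constant.
\end{proof}

\section{Proof of Theorem~\ref{Thm_Main}}
\label{Sec_Proof}

The maps in question have index zero and are therefore embeddings.
Assume, for a contradiction, that they have infinitely many distinct images $C_n$.
By Theorem~\ref{Thm_Genus}, we may assume that all $C_n$ have the same genus.
Parametrize them by $J$--holomorphic embeddings $u_n\colon(\Sigma,j_n)\to M$ and apply Theorem~\ref{Thm_Gromov}, whose notation we keep.

\begin{prop}
\label{Prop_Limit}
The image $u(\Sigma)$ is an embedded curve $C$, and every non-constant $u^a$ is rigid.
\end{prop}

\begin{proof}
The limit $u$ is not constant.
Otherwise the $C_n$ would shrink to a point, which the last assertion of Proposition~\ref{Prop_NonConcentration} excludes.
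Write each non-constant $u^a$ as $\iota_a\circ\varphi_a$ with $\iota_a$ simple and $\varphi_a$ holomorphic of degree $m_a\geq1$.
Then
\[
  \sum_a m_a\ind(\iota_a)=2\langle c_1(M,J),A\rangle=0.
\]
By Definition~\ref{Def_RigidJ}~(1), every $\iota_a$ has index zero.
By Definition~\ref{Def_RigidJ}~(2), $u(\Sigma)$ is a finite disjoint union of embedded curves and points.
Being connected, it is a single embedded curve $C$.
Thus $A=(\sum_a m_a)[C]$, and the divisibility hypothesis gives $m_a\leq k$.
By Definition~\ref{Def_RigidJ}~(3), $u^a$ is rigid.
\end{proof}

It remains to find a non-zero element of $\ker\fd^N_{u^a}$ for some non-constant $u^a$.
Let $U$, $p$, and $\nu$ be as in Notation~\ref{Not_Tube}.
After discarding finitely many terms, $C_n\subset U$ and $C_n\neq C$.
Then $C_n\not\subset C$, and we can define
\[
  \lambda_n:=\|\nu\|_{L^2(C_n)}>0
  \quad\text{and}\quad
  \xi_n:=\lambda_n^{-1}\,\nu\circ u_n\colon\Sigma\to\R^\ell.
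\]
With respect to the metric $u_n^*g$ we have $\|\xi_n\|_{L^2}=1$ and, by Proposition~\ref{Prop_ReversePoincare}, $\|\rd\xi_n\|_{L^2}\leq L$.

Let $Z\subset C$ be the finite set consisting of $u(\gamma)$, the values of the constant $u^a$, and the critical values of the non-constant $u^a$.
The open set
\[
  \Sigma^\circ:=\Sigma\setminus u^{-1}(Z)
\]
is the disjoint union of the surfaces $S_a$ with $u^a$ non-constant, each with finitely many points removed.
On $\Sigma^\circ$ the map $u$ is an immersion, and $u_n^*g$ converges to the metric $u^*g$ in $C^\infty_\loc$.
By Rellich's lemma, a subsequence of $(\xi_n)$ converges weakly in $W^{1,2}_\loc(\Sigma^\circ)$ and strongly in $L^2_\loc(\Sigma^\circ)$.
Its limit $\xi$ satisfies $\|\rd\xi\|_{L^2(\Sigma^\circ)}\leq L$.

\begin{prop}
\label{Prop_Jacobi}
The limit $\xi$ is not zero.
Almost everywhere on $\Sigma^\circ$ it takes values in $u^*NC$, and
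\begin{equation}
\label{Eq_Jacobi}
  \rd\xi+J_u\,\rd\xi\,j+(\rd_\xi J)\,\rd u\,j
  \quad\text{takes values in}\quad u^*TC.
\end{equation}
\end{prop}

\begin{proof}
Let $V$ and $\delta$ be as in Proposition~\ref{Prop_NonConcentration}.
Choose an open set $V'\supset Z$ whose closure lies in $V$.
The set $\Sigma':=\Sigma\setminus u^{-1}(V')$ is a compact subset of $\Sigma^\circ$.
By uniform convergence, it contains $u_n^{-1}(M\setminus V)$ for $n\gg1$.
Therefore,
\[
  \int_{\Sigma'}|\xi|^2\,u^*\sigma=\lim_{n\to\infty}\int_{\Sigma'}|\xi_n|^2\,u_n^*\sigma\geq\delta.
\]

Set $\phi_n:=p\circ u_n$, so that $u_n=\phi_n+\lambda_n\xi_n$.
Both $\phi_n\to u$ and $\varepsilon_n:=\sup|u_n-\phi_n|\to0$ hold by uniform convergence.
By \eqref{Eq_Normal}, the distance from $\xi_n$ to $N_{\phi_n}C$ is $O(\varepsilon_n|\xi_n|)$.
Hence $\xi$ takes values in $u^*NC$.

The equation $\rd u_n+J_{u_n}\rd u_n\,j_n=0$ can be rearranged as
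\[
  \rd\xi_n+J_{\phi_n}\rd\xi_n\,j_n+\frac{J_{u_n}-J_{\phi_n}}{\lambda_n}\,\rd u_n\,j_n
  =-\frac{\rd\phi_n+J_{\phi_n}\rd\phi_n\,j_n}{\lambda_n}.
\]
The right-hand side takes values in $T_{\phi_n}C$.
Thus the left-hand side is annihilated by the Euclidean projection $\Pi_{\phi_n}$, where $\Pi_x$ projects $\R^\ell$ onto the orthogonal complement of $T_xC$.
By Taylor's theorem,
\[
  \lambda_n^{-1}(J_{u_n}-J_{\phi_n})=(\rd_{\xi_n}J)_{\phi_n}+O(\varepsilon_n|\xi_n|).
\]
So the left-hand side converges weakly in $L^2_\loc(\Sigma^\circ)$ to the expression in \eqref{Eq_Jacobi}.
Since $\Pi_{\phi_n}\to\Pi_u$ uniformly, that expression is annihilated by $\Pi_u$.
\end{proof}

Choose a component of $\Sigma^\circ$ on which $\xi$ is not zero.
It has the form $S_a\setminus P$ with $P$ finite and $u^a$ non-constant.
The Dirichlet energy is conformally invariant, so $\rd\xi$ is square integrable with respect to a smooth metric on $S_a$.
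Since points have zero capacity, $\xi\in W^{1,2}(S_a)$.%
\footnote{%
In detail: let $\eta$ be a coordinate of $\xi$ and let $\eta_T:=\max\{-T,\min\{\eta,T\}\}$.
There are cut-off functions $\chi_r$ which vanish near $P$, equal one outside the $r$--neighborhood of $P$, and satisfy $\|\rd\chi_r\|_{L^1}\to0$ as $r\to0$.
Multiplying test functions by $\chi_r$ shows that the bounded function $\eta_T$ lies in $W^{1,2}(S_a)$.
For a fixed closed disc $B\subset S_a\setminus P$, the Poincar\'e inequality gives $\|\eta_T\|_{W^{1,2}(S_a)}\lesssim\|\rd\eta\|_{L^2(S_a)}+\|\eta\|_{L^2(B)}$.
Now let $T\to\infty$.}
By Proposition~\ref{Prop_Jacobi} and \eqref{Eq_Linearization}, $\xi$ is a non-zero $W^{1,2}$ section of $(u^a)^*NC\cong Nu^a$ with
\[
  \fd^N_{u^a}\xi=0.
\]
It is smooth by elliptic regularity.
Hence $u^a$ is not rigid, which contradicts Proposition~\ref{Prop_Limit}.
\qed

\end{document}
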